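\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\allowdisplaybreaks[2]

\newcommand\vtc{\mathit{VTC}^0}
\newcommand\tc{\mathrm{TC}^0}
\newcommand\io{\mathit{IOpen}}
\newcommand\G{\mathbf G}
\newcommand\ep{\varepsilon}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\nm[1]{\lVert#1\rVert}
\newcommand\fl[1]{\lfloor#1\rfloor}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\monus{\mathbin{\dot{\smash-}}}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Cert{Cert}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{Open induction of unbounded degree\\ and the fundamental theorem of algebra in $\vtc$}
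\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theory $\vtc$ of bounded arithmetic is known to prove open induction ($\io$) for binary integers, by an argument that treats each standard degree of polynomials separately. We remove the bound on the degree: $\vtc$ proves that every monic polynomial can be approximated by products of linear factors, and consequently it proves induction and minimization for every $\tc$ property of the signs of a sequence of integer polynomials, whose number and degrees may be nonstandard. It follows that $\vtc$ proves minimization for sharply bounded formulas in Buss's language extended with sharply bounded sums and products, and that every real-closed field whose integer part is a nonstandard model of $\vtc$ is recursively saturated.
\end{abstract}

\section{Introduction}\label{sec:intro}

One way to measure the difficulty of a theorem is to ask how complex the concepts in its proof have to be. Bounded arithmetic makes this precise by attaching to a complexity class a theory that can use induction only for predicates from that class. For elementary algebra the class of interest is uniform $\tc$. It contains addition and multiplication of binary integers and, by Hesse, Allender, and Barrington~\cite{hab}, also division and iterated multiplication. The corresponding theory is $\vtc$ (see Cook and Nguyen~\cite{cn}). Its induction runs over unary numbers, that is, over lengths. Induction over binary integers traverses exponentially long intervals, and each instance of it has to be earned by an algorithm that locates the place where a formula changes its truth value.

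For quantifier-free formulas of ordered rings, which give Shepherdson's theory $\io$~\cite{sheph}, this amounts to finding roots of polynomials. Je\v r\'abek~\cite{j12} showed that roots of polynomials of any constant degree can be approximated in $\tc$. In~\cite{j15} he proved $\io$, as well as minimization for sharply bounded formulas of Buss's language, in $\vtc$ extended with an axiom of iterated multiplication, and in~\cite{j22} he derived this axiom in $\vtc$ itself. As far as we know, these are the strongest induction principles for binary integers established in $\vtc$ so far. The subsequent papers \cite{j23a,j23b} develop elementary analytic functions in the theory and study its models.

The restriction to standard degrees is not imposed by the language. The theory can evaluate any polynomial given by a list of coefficients, so it makes sense to ask for induction for the formula $\sum_{k\le n}a_kx^k\ge0$ in which $n$ is a variable. The methods of \cite{j12,j15} do not reach this far. For degree~$d$ and input size~$N$, the algorithm of~\cite{j12} has depth $O(d)$ and size $N^{O(d)}$, and the proof in~\cite{j15} goes through the theory of valued fields, which sees only polynomials of standard degree. Classical parallel algorithms for unbounded degree, such as Neff's~\cite{neff}, have polylogarithmic depth.

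Constant-depth algebra has advanced considerably since then. Andrews and Wigderson~\cite{aw} computed resultants and polynomial gcd by constant-depth arithmetic circuits, and Andrews, Garg, and Schost~\cite{ags} gave uniform threshold circuits for them. Two recent proofs that the existential theory of the reals lies in the counting hierarchy, by Meiburg~\cite{mei} and by OpenAI~\cite{oai}, single out real roots by combining such computations with rational approximations of the sign function in the style of Newman~\cite{newman} and Beigel, Reingold, and Spielman~\cite{brs}. These algorithms are analysed in terms of the complex roots of the input. In a weak theory that is circular, because the existence of the roots is what we need to prove.

In this paper we show that $\vtc$ proves the fundamental theorem of algebra for all degrees: every monic polynomial over the Gaussian rationals is arbitrarily close to a product of linear factors (Theorem~\ref{thm:fta}). From this we obtain our main result, Theorem~\ref{thm:main}. It states that $\vtc$ proves induction and minimization over binary~$x$ for any $\tc$ property of the sequence of signs $\p{\sgn p_u(x):u<m}$, where the integer polynomials~$p_u$, their number, and their degrees are all quantified inside the theory. The schema $\io$ is the case where the number and the degrees are standard.

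The proof has two parts. The statement that $f$ can be approximated by products of linear factors is too complex for induction. In Sections \ref{sec:simple} and~\ref{sec:cert} we show that, for $f$ with nonzero discriminant, it is equivalent to a $\tc$ formula. If good approximate factorizations exist, a $\tc$ algorithm finds one, together with a certificate that it can be refined indefinitely. The algorithm computes the rank of a root in a linear order by summing a sign approximant over all roots with the help of a resultant. This device appears in~\cite[\S3]{mei}, where it assigns labels to real roots; we use a deterministic version for complex roots. In Section~\ref{sec:step} we show, by a discrete minimum modulus argument, that if $f'$ has approximate factorizations, then so does~$f$. We can then use induction along the sequence of derivatives. Thus the recursion on derivatives, which accounts for the depth $O(d)$ in~\cite{j12}, takes place in the proof and not in the algorithm.

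A by-product is a $\tc$ root approximation algorithm for arbitrary degree. As a fact about the standard model, this is close to what the methods of \cite{mei,oai} provide, and we claim no priority for it. Our contribution is the provability in $\vtc$ and its consequences.

We give two applications. In Section~\ref{sec:buss}, we extend the sharply bounded minimization of \cite{j15,j22} to a language with sharply bounded sums and products, which includes the powering function $x^{\abs y}$ and sharply bounded counting quantifiers. In Section~\ref{sec:sat}, we show that a real-closed field whose integer part is a nonstandard model of $\vtc$ is recursively saturated. This was proved for $I\Sigma_4$ by D'Aquino, Knight, and Starchenko~\cite{dks}, and for $\mathit{PV}$ and $\Sigma^b_1\text-\mathit{IND}^{\abs x_k}$ by Je\v r\'abek and Ko\l odziejczyk~\cite{jk}. For $\vtc$, recursive saturation was known for the additive reducts~\cite{j23b}.

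\section{Preliminaries}\label{sec:prelim}

Our reference for two-sorted bounded arithmetic is~\cite{cn}. The first sort consists of \emph{unary} natural numbers. The second consists of finite sets of unary numbers, which also represent \emph{binary} integers and sequences of sets. A formula is $\Sigma^B_0$ if it has no set quantifiers and its number quantifiers are bounded. The theory $\vtc$ consists of basic axioms, $\Sigma^B_0$-comprehension, and an axiom stating that every set has a counting function. The class $\tc$ is always $\mathrm{DLOGTIME}$-uniform.

We rely on two results about this theory. For the first, see \cite[\S IX.2--3]{cn} and the summary in \cite[\S3]{j15}; part~(ii) is an application of Herbrand's theorem.

\begin{Thm}[Cook and Nguyen]\label{thm:cn}
$\vtc$ has a universal conservative extension by definable function symbols, which denote in the standard model exactly the $\tc$ functions. Call these symbols \emph{$\tc$ functions}, and call the $\Sigma^B_0$ formulas of the extended language \emph{$\tc$ formulas}.
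\begin{enumerate}
\item The extension proves comprehension, and induction and minimization on unary numbers, for $\tc$ formulas.
\item If it proves $\forall X\,\exists Y\,\varphi(X,Y)$ for a $\tc$ formula $\varphi$, then it proves $\forall X\,\varphi(X,F(X))$ for some $\tc$ function~$F$.
\end{enumerate}
\end{Thm}

We identify $\vtc$ with this extension. By comprehension, a $\tc$ function can be applied to all members of a sequence in parallel. The theory proves the pigeonhole principle for unary numbers, and it can sort sequences.

\begin{Thm}[Je\v r\'abek~\cite{j22}]\label{thm:imul}
$\vtc$ proves that binary integers admit division with remainder, and it has a $\tc$ function $\prod_{j<n}X_j$ that provably satisfies $\prod_{j<0}X_j=1$ and $\prod_{j<n+1}X_j=X_n\prod_{j<n}X_j$.
\end{Thm}

Inside the theory, \emph{integers} are binary, \emph{rationals} are unreduced fractions of integers, and $\G$ is the field of Gaussian rationals $a+bi$. All sequences are coded by sets. Their lengths and indices are unary, as are all exponents and degrees, and none of these is assumed to be standard. The usual rules for rearranging sums and products are provable \cite[\S4]{j15}. So is Bernoulli's inequality, along with its consequences
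\begin{equation}\label{eq:bern}
(1+t)^n\le\frac1{1-nt}\quad(0\le nt<1),\qquad (1-t)^n\le\frac1{1+nt}\quad(0\le t\le1).
\end{equation}
Bounds and tolerances such as $B,R,\ep,\delta$ are positive rationals. For any such~$r$ we can compute a unary $b$ with $2^{-b}\le r\le2^b$.

The modulus $\abs z$ of $z\in\G$ is understood in the real closure of the rationals of the model. By quantifier elimination for real-closed fields, an inequality involving a standard number of moduli and rationals is equivalent to a $\tc$ formula. For long sums and products we use only that $\abs{\prod_jz_j}^2=\prod_j\abs{z_j}^2$, and that rational bounds $\abs{z_j}\le r_j$ imply $\abs{\sum_jz_j}\le\sum_jr_j$. Both follow by induction. We write $D(z,r)=\{y\in\G:\abs{y-z}\le r\}$.

\section{Working with polynomials in $\vtc$}\label{sec:poly}

Polynomials have a standard number of variables and are given by dense arrays of coefficients from~$\G$. They are univariate unless the context indicates otherwise. Let $\nm f$ be the sum of $\abs{\re a}+\abs{\im a}$ over all coefficients $a$ of~$f$. This norm is rational, subadditive, and submultiplicative, and $\abs z\le\nm z\le2\abs z$ for $z\in\G$.

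Iterated products of polynomials are given by a $\tc$ function that provably satisfies the defining recurrence. To see this, clear denominators, treat $i$ as another variable, and substitute $x^{D^k}$ for the $k$th variable, where $D$ exceeds the sum of the degrees. This leaves univariate integer polynomials~$f_j$. Take $b$ with $2^{b-1}>\prod_j(1+\nm{f_j})$, and let the coefficients of $F_m$ be the digits of $\prod_{j<m}f_j(2^b)$ in base~$2^b$, taken from $[-2^{b-1},2^{b-1})$. Uniqueness of such expansions yields $\nm{F_m}\le\prod_{j<m}\nm{f_j}$ and $F_{m+1}=F_mf_m$ by induction on~$m$.

Consequently, we can compose polynomials. We can invert a power series $1-g$ with $g(0)=0$ modulo $x^N$ as $\sum_{k<N}g^k$, and hence, by reversing coefficients, divide with remainder by a monic polynomial. Induction proves the Leibniz rule for iterated products, and shows that evaluation commutes with sums and products. It also gives
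\begin{align}
\label{eq:tele}\Bigl\|\prod_{j<n}f_j-\prod_{j<n}g_j\Bigr\|&\le B^{n-1}\sum_{j<n}\ep_j&&\text{if }\nm{f_j},\nm{g_j}\le B\text{ and }\nm{f_j-g_j}\le\ep_j,\\
\label{eq:near1}\Bigl\|\prod_{j<n}(1+g_j)-1\Bigr\|&\le(1+t)^n-1&&\text{if }\nm{g_j}\le t,
\end{align}
and the same inequalities for moduli of numbers.

The \emph{divided difference} of $f=\sum_{k\le n}a_kx^k$ is $f[y,y']=\sum_ka_k\sum_{l<k}y^l(y')^{k-1-l}$. We have $f(y)-f(y')=(y-y')f[y,y']$, and if $f=(x-w)g$, then $g(y)=f[y,w]$. For $R\ge1$ and $y,y'\in D(0,R)$,
\begin{equation}\label{eq:lip}
\abs{f(y)}\le R^n\nm f,\qquad\abs{f[y,y']}\le nR^n\nm f.
\end{equation}
If $f$ is monic of degree~$n\ge1$ and $\nm f\le B$, then $\abs{f(y)/y^n-1}\le B/\abs y$ for $\abs y\ge1$. Thus all roots of $f$ lie in $D(0,B)$, and
\begin{equation}\label{eq:cauchy}
\tfrac12\abs y^n\le\abs{f(y)}\le2\abs y^n\qquad(\abs y\ge2B).
\end{equation}

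\begin{Def}
A monic polynomial $f$ of degree~$n$ is \emph{split} if $f=\prod_{j=1}^n(x-z_j)$ for some sequence $z_1,\dots,z_n\in\G$. It is \emph{almost split} if for every $\ep>0$ there is a split $h$ of degree~$n$ with $\nm{f-h}\le\ep$.
\end{Def}

Being almost split is expressed with unbounded quantifiers, and we will never use it in an induction formula.

\begin{Lem}\label{lem:defl}
$\vtc$ proves that for all $n,R,\delta$ there is $C$ with the following property. Let $f$ be monic of degree~$n$, let $k\le n$, and let $w_1,\dots,w_k\in D(0,R)$ be at distance at least~$\delta$ from each other. If $\abs{f(w_j)}\le\ep$ for all~$j$, then there is a monic $g$ of degree $n-k$ such that
\[\Bigl\|f-g\prod_{j=1}^k(x-w_j)\Bigr\|\le C\ep.\]
\end{Lem}
\begin{proof}
The polynomial $I=\sum_jf(w_j)\prod_{l\ne j}(x-w_l)/(w_j-w_l)$ has degree less than~$n$ and norm at most $C\ep$, where $C=2n(1+(2+4R)/\delta)^n$. So $f-I$ is monic of degree~$n$, and it vanishes at every~$w_j$. By induction on $j\le k$, its remainder modulo $\prod_{l\le j}(x-w_l)$ is zero.
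\end{proof}

The same induction shows that a nonzero polynomial of degree at most~$n$ cannot vanish on a sequence of $n+1$ distinct points.

By an \emph{algebraic map} we mean a composition of a standard number of layers acting on sequences of polynomials. Each output of a layer is a constant, or a sum or product of some of the inputs, or a coefficient of an input with respect to one of the variables. The constants, the index sets, and the degree bounds are coded parameters, which we regard as fixed. By~\eqref{eq:tele}, for every $B$ there are $B'$ and~$C$ such that, on inputs of norm at most~$B$, a given layer has outputs of norm at most~$B'$ and is $C$-Lipschitz. Hence $\vtc$ proves that \emph{algebraic maps are continuous} in the $\ep$--$\delta$ sense, simultaneously in all outputs. They also commute with substitution of a value for any variable that occurs only as a parameter of the input.

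The next lemma computes resultants from power sums, as in~\cite{aw}.

\begin{Lem}\label{lem:res}
There is a $\tc$ function $\Res(f,g)$ with the following properties. Its arguments are polynomials in~$y$, whose coefficients may involve other variables, with $f$ monic of degree $n\ge1$. For fixed $n$ and fixed degree bounds it is an algebraic map. $\vtc$ proves that for $z_1,\dots,z_n\in\G$,
\[\Res\Bigl(\prod_{j=1}^n(y-z_j),g\Bigr)=\prod_{j=1}^ng(z_j).\]
\end{Lem}
\begin{proof}
Let $d$ bound the degree of $g$ in~$y$, and put $\hat f(\tau)=\tau^nf(1/\tau)$. For $k\le nd$, let $p_k$ be the coefficient of $\tau^k$ in the power series $n-\tau\hat f'/\hat f$. Put $\Tr(\sum_kc_ky^k)=\sum_kc_kp_k$ and
\[L=\sum_{k=1}^n\frac{(-1)^{k-1}}k\Tr(g^k)\tau^k,\qquad E=\sum_{l=0}^n\frac{L^l}{l!}.\]
We define $\Res(f,g)$ as the coefficient of $\tau^n$ in~$E$.

If $f=\prod_j(y-z_j)$, then $\hat f=\prod_j(1-z_j\tau)$, and the Leibniz rule gives $p_k=\sum_jz_j^k$. Thus $\Tr(g^k)=\sum_jg(z_j)^k$, and
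\[L'\equiv\sum_j\frac{g(z_j)}{1+g(z_j)\tau}\pmod{\tau^n}.\]
It follows that both $Y=E$ and $Y=\prod_j(1+g(z_j)\tau)$ satisfy $Y(0)=1$ and $Y'\equiv L'Y\pmod{\tau^n}$. By induction on $k\le n$, they have the same coefficient of~$\tau^k$.
\end{proof}

We put $\Delta(f)=\Res(f,f')$. For a split polynomial this equals $\prod_{j\ne k}(z_j-z_k)$.

\section{Simple roots}\label{sec:simple}

We first need to refine a good approximation of a simple root to any precision in one parallel step. In~\cite{j15} this is done by Lagrange inversion, in a form whose number of terms is exponential in the degree. We use instead the classical method of Bernoulli and K\"onig (see~\cite{hous}), which takes ratios of consecutive Taylor coefficients of~$1/f$. The hypothesis is a test at one point, in the manner of Smale~\cite{smale}.

\begin{Def}
If $f'(z)\ne0$ and $r>0$, put
\[f_{z,r}(x)=\frac{f(z+rx)}{rf'(z)}=a_0+x+\sum_{k=2}^na_kx^k.\]
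The disc $D(z,r)$ is \emph{isolating} for~$f$ if $f'(z)\ne0$ and $\abs{a_k}\le1/8$ for all $k\ne1$.
\end{Def}

\begin{Lem}\label{lem:refine}
$\vtc$ proves: if $D(z,r)$ is isolating for~$f$ and $\ep>0$, then there is $w\in D(z,r/4)$ with $\abs{f(w)}\le\ep$. It is computed by a $\tc$ function of $f,z,r,\ep$.
\end{Lem}
\begin{proof}
We have $f_{z,r}(-a_0y)=a_0H(y)$, where
\[H(y)=1-y+\sum_{k=2}^nb_ky^k,\qquad b_k=(-1)^ka_ka_0^{k-1},\qquad\abs{b_k}\le8^{-k}.\]
Let $c_m$ be the coefficient of $y^m$ in $1/H$, with $c_m=0$ for $m<0$. It is a $\tc$ function of~$m$, and it satisfies $c_0=1$ and $c_m=c_{m-1}-\sum_kb_kc_{m-k}$ for $m\ge1$. Put $\rho_m=c_{m-1}/c_m$ if $c_m\ne0$, and $\rho_m=0$ otherwise. In particular, $\rho_m=0$ for $m\le0$. Let
\[S_m=\sum_{k=2}^nb_k\,\rho_{m-1}\rho_{m-2}\cdots\rho_{m-k+1}.\]
We show by induction on $m\ge1$ that
\begin{equation}\label{eq:ratio}
c_m\ne0,\qquad\rho_m(1-S_m)=1,\qquad\abs{\rho_m}\le2,\qquad\abs{\rho_m-\rho_{m-1}}\le2^{1-m}.
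\end{equation}
For $m=1$ we have $c_1=\rho_1=1$ and $S_1=0$. Let $m\ge2$, and assume \eqref{eq:ratio} for all smaller positive indices. The last two inequalities are trivial for nonpositive indices, hence
\begin{equation}\label{eq:ratio2}
\abs{\rho_l-\rho_j}\le2^{1-j}
\end{equation}
for all $j\le l<m$, including negative ones. The product in the $k$th term of $S_m$ equals $c_{m-k}/c_{m-1}$; for $k>m$, both are zero. So $c_m=c_{m-1}(1-S_m)$. As $\abs{S_m}\le\sum_{k\ge2}8^{-k}2^{k-1}\le1/24$, the first three claims follow. For the fourth,
\[\rho_m-\rho_{m-1}=\rho_m\rho_{m-1}(S_m-S_{m-1})
=\rho_m\rho_{m-1}\sum_{k=2}^nb_k\,\rho_{m-2}\cdots\rho_{m-k+1}\,(\rho_{m-1}-\rho_{m-k}),\]
which has modulus at most $4\sum_{k\ge2}8^{-k}2^{k-2}2^{1+k-m}\le2^{-m}$. This proves \eqref{eq:ratio}, and with it \eqref{eq:ratio2} for all $j\le l$.

Since $1-\rho_m=-\rho_mS_m$, we have
\[H(\rho_m)=\rho_m\sum_{k=2}^nb_k\bigl(\rho_m^{k-1}-\rho_{m-1}\cdots\rho_{m-k+1}\bigr).\]
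By \eqref{eq:tele} and~\eqref{eq:ratio2}, the bracket has modulus at most $2^{k-2}\sum_{j=1}^{k-1}2^{1+j-m}\le2^{2k-1-m}$. Thus $\abs{H(\rho_m)}\le2^{-m}$. The point $w=z-ra_0\rho_m$ lies in $D(z,r/4)$ and satisfies $f(w)=f(z)H(\rho_m)$, so it suffices to take $m$ with $2^{-m}\nm{f(z)}\le\ep$.
\end{proof}

\begin{Def}
A \emph{certificate} for a monic $f$ of degree~$n$ consists of $r>0$ and points $v_1,\dots,v_n$ at distance at least~$r$ from each other, such that every $D(v_j,r)$ is isolating for~$f$.
\end{Def}

\begin{Cor}\label{cor:cert}
$\vtc$ proves that a polynomial with a certificate is almost split.
\end{Cor}
\begin{proof}
Given $\ep$, Lemma~\ref{lem:refine} yields a sequence of points $w_j\in D(v_j,r/4)$ with $\abs{f(w_j)}\le\ep$. They are at distance at least $r/2$ from each other. By Lemma~\ref{lem:defl}, $\nm{f-\prod_j(x-w_j)}\le C\ep$, where $C$ does not depend on~$\ep$.
\end{proof}

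\section{Finding certificates}\label{sec:cert}

In this section we compute a certificate for $f$ under the assumption that $f$ is almost split and $\Delta(f)\ne0$. We analyse the algorithm on split polynomials close to~$f$, whose roots are at our disposal, and transfer the result to~$f$ by continuity. We start with a version of Newman's approximation~\cite{newman} for two opposite sectors of the plane.

\begin{Lem}\label{lem:newman}
$\vtc$ proves the following. For unary $b,K,m\ge1$, let
\[P(u)=\prod_{e=-b}^b(1+2^{-e}u)^{4Km},\qquad Q(u)=P(u)+P(-u).\]
Assume that either $u=0$, or $2^{-b}\le\abs u\le2^b$ and $\abs u\le K\abs{\re u}$. Then
\[\abs{Q(u)}\ge\frac12,\qquad\left|\frac{P(u)}{Q(u)}-\frac{1+\sgn\re u}2\right|\le2^{1-m}.\]
\end{Lem}
\begin{proof}
The case $u=0$ is clear. As $Q$ is even and $P(-u)=Q(u)-P(u)$, we may assume $\re u>0$. For each $v=2^{-e}u$ we have $\abs{1+v}\ge1$ and
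\[\frac{\abs{1-v}^2}{\abs{1+v}^2}=1-\frac{4\re v}{\abs{1+v}^2}\le1.\]
For some $e$ we have $1/2\le\abs v\le1$, and then this ratio is at most $1-1/(2K)$. By~\eqref{eq:bern}, $\xi=P(-u)/P(u)$ satisfies $\abs\xi^2\le(1-1/(2K))^{4Km}\le2^{-2m}$. The claims follow from $\abs{P(u)}\ge1$ and $Q(u)=P(u)(1+\xi)$.
\end{proof}

\begin{Lem}\label{lem:select}
There is a $\tc$ function which, given a monic $f$ of degree $n\ge1$ and $B,\delta,\beta>0$, outputs points $v_{t,j}\in\G$ for $0\le t\le n^2$ and $1\le j\le n$, such that $\vtc$ proves the existence of $\ep>0$ with the following property. Whenever $h=\prod_{j=1}^n(x-z_j)$ satisfies
\[\nm{f-h}\le\ep,\qquad\abs{z_j}\le B,\qquad\abs{z_j-z_k}\ge\delta\quad(j\ne k),\]
there is $t\le n^2$ such that, after reordering the $z_j$, we have $\abs{v_{t,j}-z_j}\le\beta$ for all~$j$.
\end{Lem}
\begin{proof}
Put $T=n^2$ and $K=(2T+3)(T+1)$. Compute unary $b,m\ge1$ such that
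\[2^{-b}\le\delta,\qquad2B(T+1)\le2^b,\qquad n2^{1-m}\le1,\qquad n^3(n+1)^{2n}B\,2^{1-m}\le\beta/2,\]
and let $P,Q$ be as in Lemma~\ref{lem:newman}. Fix $t\le T$, and put $\theta=1+ti$. For any monic $h$ of degree~$n$, define polynomials $A_0,A_1,C_j$ and numbers $V(h),U_j(h)$ by expanding in powers of a new variable~$s$:
\begin{align*}
\Res\bigl(h(y),\,Q(\theta(x-y))+sP(\theta(x-y))\bigr)&=A_0(x)+A_1(x)s+\cdots,\\
C_j&=\prod_{\substack{1\le k\le n\\k\ne j}}\frac{A_1+(\frac12-k)A_0}{j-k},\\
\Res\bigl(h(y),\,A_0(y)^{n-1}+s\,y\,C_j(y)\bigr)&=V(h)+U_j(h)s+\cdots.
\end{align*}
The output is $v_{t,j}=U_j(f)/V(f)$, or $0$ if $V(f)=0$.

Put $\mu=2^{-n^3}$, and take $0<\zeta\le\mu/2$ with $2\zeta(1+B+\beta)/\mu\le\beta/2$. The numbers $V(h)$ and $U_j(h)$, for all $t$ and~$j$, are the outputs of an algebraic map of~$h$. We can therefore choose $\ep$ so that $\nm{f-h}\le\ep$ implies
\begin{equation}\label{eq:cont}
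\abs{V(f)-V(h)}\le\zeta,\qquad\abs{U_j(f)-U_j(h)}\le\zeta
\end{equation}
for all $t$ and~$j$. Now let $h$ be as in the statement.

\emph{Choice of $t$.} Let $u\ne0$ and $\lambda=\abs u/(2T+3)$. At most one $t\le T$ satisfies $\abs{\re u-t\im u}<\lambda$. Indeed, two such values would give $\abs{\im u}<2\lambda$ and $\abs{\re u}<(2T+1)\lambda$, hence $\abs u<(2T+3)\lambda$. By the pigeonhole principle, some $t\le T$ satisfies this inequality for none of the differences $u=z_j-z_k$, $j\ne k$. Fix such a~$t$. Since $\re(\theta u)=\re u-t\im u$ and $1\le\abs\theta\le T+1$, Lemma~\ref{lem:newman} applies to all the numbers $\theta(z_j-z_k)$. The numbers $\re(\theta z_j)$ are distinct, and we reorder the $z_j$ to make them increasing.

\emph{Evaluation at $h$.} By Lemma~\ref{lem:res}, $A_0(z_k)=\prod_lQ(\theta(z_k-z_l))$, which has modulus at least~$2^{-n}$. Moreover,
\[\rho_k:=\frac12+\frac{A_1(z_k)}{A_0(z_k)}=\frac12+\sum_{l=1}^n\frac{P(\theta(z_k-z_l))}{Q(\theta(z_k-z_l))}.\]
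The terms of the sum are within $2^{1-m}$ of $1$, $\frac12$, and $0$ for $l<k$, $l=k$, and $l>k$, respectively. Thus $\abs{\rho_k-k}\le n2^{1-m}\le1$. Let $\ell_j(x)=\prod_{k\ne j}(x-k)/(j-k)$, so that $C_j(z_k)=A_0(z_k)^{n-1}\ell_j(\rho_k)$. Another application of Lemma~\ref{lem:res} gives
\[\abs{V(h)}=\Bigl|\prod_kA_0(z_k)^{n-1}\Bigr|\ge\mu,\qquad\frac{U_j(h)}{V(h)}=\sum_{k=1}^nz_k\ell_j(\rho_k).\]
We have $\sum_kz_k\ell_j(k)=z_j$ and $\nm{\ell_j}\le(n+1)^n$. Using \eqref{eq:lip} with $R=n+1$, we obtain
\[\left|\frac{U_j(h)}{V(h)}-z_j\right|\le nB\cdot n(n+1)^{2n}\cdot n2^{1-m}\le\frac\beta2.\]

\emph{Transfer to $f$.} By~\eqref{eq:cont}, $\abs{V(f)}\ge\mu/2$, and
\[\left|\frac{U_j(f)}{V(f)}-\frac{U_j(h)}{V(h)}\right|
\le\frac\zeta{\abs{V(f)}}\left(1+\left|\frac{U_j(h)}{V(h)}\right|\right)
\le\frac{2\zeta(1+B+\beta)}\mu\le\frac\beta2.\qedhere\]
\end{proof}

\begin{Thm}\label{thm:cert}
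There is a $\tc$ formula $\Cert(f)$ such that $\vtc$ proves, for every monic $f$ of degree $n\ge1$:
\begin{enumerate}
\item If $\Cert(f)$, then $f$ is almost split.
\item If $f$ is almost split and $\Delta(f)\ne0$, then $\Cert(f)$.
\end{enumerate}
\end{Thm}
\begin{proof}
Put
\begin{gather*}
B=\nm f+1,\qquad\delta=\min\{1,\nm{\Delta(f)}/4\}\,(2B)^{-n^2},\\
\Lambda=2nB(2B+2)^n,\qquad r=\frac{\delta^n}{16\Lambda},\qquad\beta=r^2.
\end{gather*}
Let $\Cert(f)$ say that $\Delta(f)\ne0$, and that for some $t\le n^2$, the points $v_{t,1},\dots,v_{t,n}$ computed from $f,B,\delta,\beta$ in Lemma~\ref{lem:select} form a certificate with radius~$r$. Then (i) follows from Corollary~\ref{cor:cert}.

For (ii), take a split $h=\prod_j(x-z_j)$ so close to~$f$ that $\nm{f-h}\le\min\{\ep,\beta\}$, with $\ep$ from Lemma~\ref{lem:select}, and that $\abs{\Delta(h)}\ge\nm{\Delta(f)}/4$. This is possible because $\Delta$ is continuous. We have $\nm h\le B$, hence $\abs{z_j}\le B$. The product $\Delta(h)=\prod_{j\ne k}(z_j-z_k)$ has fewer than $n^2$ factors, each of modulus at most~$2B$, so each has modulus at least~$\delta$. By Lemma~\ref{lem:select}, we may assume that for some~$t$, the points $v_j=v_{t,j}$ satisfy $\abs{v_j-z_j}\le\beta$. In particular, $\abs{v_j-v_k}\ge\delta-2\beta\ge r$ for $j\ne k$.

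For any $g$ of degree at most~$n$ we have $\nm{g^{(k)}/k!}\le2^n\nm g$. Thus \eqref{eq:lip} with $R=B+1$ gives
\[\frac{\abs{f^{(k)}(v_j)}}{k!}\le\Lambda,\qquad
\frac{\abs{f^{(k)}(v_j)-h^{(k)}(z_j)}}{k!}\le(2B+2)^n(\beta+nB\beta)\le\Lambda\beta=\frac{r\delta^n}{16}.\]
Since $h(z_j)=0$ and $\abs{h'(z_j)}\ge\delta^n$, we get $\abs{f(v_j)}\le r\delta^n/16$ and $\abs{f'(v_j)}\ge\delta^n/2$. So the constant coefficient of $f_{v_j,r}$ has modulus at most~$1/8$. For $k\ge2$, its coefficient of $x^k$ has modulus at most $2\Lambda r^{k-1}/\delta^n\le1/8$. Hence $D(v_j,r)$ is isolating.
\end{proof}

\section{From critical points to roots}\label{sec:step}

Our next goal is to pass from $f'$ to~$f$. Knowing the critical points, we cover a large disc by small ones on which $f$ is nearly constant or nearly linear, and we collect a root from each disc of the second kind. If this produced too few roots, the remaining factor of~$f$ would violate the minimum modulus principle.

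We need that principle in a quantitative form. Such forms are familiar from constructive proofs of the fundamental theorem of algebra, e.g., Kneser's~\cite{kneser}. It matters here that the gain is inverse polynomial in the degree.

\begin{Lem}\label{lem:descent}
$\vtc$ proves: if $g$ is a nonconstant polynomial of degree at most~$n$, and $z\in\G$, then there is $y\in\G$ such that
\[\abs{g(y)}\le\Bigl(1-\frac1{512n^2}\Bigr)\abs{g(z)}.\]
\end{Lem}
\begin{proof}
Assume $g(z)\ne0$, and put $s=1/(16n^2)$ and $q=1+1/(2n)$. Let $M(e)$ be the largest modulus of a coefficient of $g(z+q^ex)/g(z)-1$. By~\eqref{eq:bern}, $M(e+1)\le q^nM(e)\le2M(e)$. As $q^{2n}\ge2$, we have $M(-E)\le s<M(E)$ for a large enough unary~$E$. By induction there is $e$ with $M(e)\le s<M(e+1)$. For this~$e$, write
\[\frac{g(z+q^ex)}{g(z)}=1+u(x),\qquad u(x)=\sum_{k=1}^na_kx^k.\]
Then $\abs{a_k}\le s$ for all~$k$, and $\abs{a_p}\ge s/2$ for some~$p$. Choose $\theta\in\{\pm1,\pm i\}$ with $\re(\theta a_p)\le-s/3$.

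Let $t=1/(8n)$ and $\omega=(1+ti)/(1-ti)$, so that $\abs\omega=1$ and $t\le\abs{\omega-1}\le2t$. For $0\le l\le2n$ we have $\abs{\omega^l-1}\le2tl\le1/2$, hence $\re\omega^l\ge1/2$. It follows that
\[\abs{\omega^k-1}=\abs{\omega-1}\,\Bigl|\sum_{l<k}\omega^l\Bigr|\ge\frac1{16n}\qquad(1\le k\le2n).\]
Put $N=1536n^2$ and $\sigma_k=N^{-1}\sum_{j<N}\omega^{jk}$. Then $\sigma_0=1$. Summing the geometric series, and conjugating for negative~$k$, we get $\abs{\sigma_k}\le32n/N=1/(48n)$ for $0<\abs k\le2n$.

Consider the weights $\lambda_j=1+\re(\theta\omega^{-jp})\in[0,2]$. The average
\[\frac1N\sum_{j<N}\lambda_ju(\omega^j)=\sum_{k=1}^na_k\Bigl(\sigma_k+\frac\theta2\sigma_{k-p}+\frac{\bar\theta}2\sigma_{k+p}\Bigr)\]
differs from $\theta a_p/2$ by at most $2ns/(48n)=s/24$. Its real part is therefore at most $-s/6+s/24=-s/8$. So $\re u(\omega^j)\le-s/16$ for some~$j$, and then
\[\abs{1+u(\omega^j)}^2\le1-\frac s8+n^2s^2=1-\frac s{16}\le\Bigl(1-\frac s{32}\Bigr)^2.\]
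We take $y=z+q^e\omega^j$.
\end{proof}

\begin{Def}
Let $f$ have degree $n\ge2$, and put $\eta=1/(1024n^2(n+4))$. A disc $D(z,r)$ is
\begin{itemize}
\item \emph{flat} if $f(z)\ne0$ and $\nm{f(z+rx)/f(z)-1}\le1/2$;
\item \emph{linear} if $f'(z)\ne0$, $\abs{f_{z,r}(0)}\le1/8$, and $\nm{(f_{z,r})'-1}\le\eta$.
\end{itemize}
\end{Def}

On a flat disc we have, for rational $0<\lambda\le1$,
\begin{equation}\label{eq:flat}
\abs{f(y)-f(z)}\le\tfrac12\lambda\abs{f(z)}\qquad(y\in D(z,\lambda r)).
\end{equation}
A linear disc is isolating. Since $f[z+rx,z+rx']=f'(z)f_{z,r}[x,x']$, it also satisfies
\begin{equation}\label{eq:linear}
\abs{f[y,y']-f'(z)}\le\eta\abs{f'(z)}\qquad(y,y'\in D(z,r)).
\end{equation}
The covering below is a variant of the web of sample points around critical points used in~\cite{j12}.

\begin{Lem}\label{lem:cover}
$\vtc$ proves the following. Let $f$ be monic of degree $n\ge2$, with $f'=n\prod_{j=1}^{n-1}(x-c_j)$ and $f(c_j)\ne0$ for all~$j$. For every~$R$ there is a sequence of discs $D(z_l,r_l)$, each of them flat or linear, such that the discs $D(z_l,\eta r_l)$ cover $D(0,R)$.
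\end{Lem}
\begin{proof}
For $0<\sigma\le1$ we have $\nm{f(c_j+\sigma x)/f(c_j)-1}\le\sigma\nm{f(c_j+x)/f(c_j)-1}$. So we can fix $\sigma$ such that all the discs $D(c_j,\sigma)$ are flat. We put them in the sequence.

Take a unary $b$ with $2^{2-b}\le\eta\sigma$ and $R+\nm{c_1}\le2^b$, and let $K$ be the unary number $256n/\eta^2$. Consider all tuples $\p{j,e,p,q}$ of integers with $1\le j<n$, $\abs e\le b$, and $\abs p,\abs q\le4K$, for which the point
\[z=c_j+2^e(p+qi)/K\]
is at distance at least $2^e$ from every~$c_k$. For such a tuple put $r=2^e\eta/(4n)$ and $F=f_{z,r}$. Then
\[F'=\prod_k\Bigl(1+\frac{rx}{z-c_k}\Bigr),\qquad\Bigl\|\frac r{z-c_k}\Bigr\|\le\frac\eta{2n},\]
hence $\nm{F'-1}\le\eta$ by \eqref{eq:bern} and~\eqref{eq:near1}. If $\abs{F(0)}\le1/8$, the disc $D(z,r)$ is linear, and we add it to the sequence. Otherwise $\nm{1/F(0)}\le16$, while $\nm{F(x/64)-F(0)}\le(1+\eta)/64\le1/32$. Then $D(z,r/64)$ is flat, and we add this disc instead.

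Let $y\in D(0,R)$, let $c_j$ be a critical point nearest to~$y$, and put $\rho=\abs{y-c_j}$. If $\rho\le\eta\sigma$, then $y$ is covered by $D(c_j,\eta\sigma)$. Otherwise $2^{e+1}\le\rho\le2^{e+2}$ for some $e$ with $\abs e\le b$. Rounding the coordinates of $y-c_j$, we find $p,q$ with $\abs p,\abs q\le4K$ such that the corresponding point $z$ satisfies $\abs{y-z}\le2^e/K$. Then $\abs{z-c_k}\ge\rho-2^e\ge2^e$ for all~$k$, so the tuple $\p{j,e,p,q}$ has contributed a disc. As $2^e/K=\eta r/64$, the point $y$ is covered in either case.
\end{proof}

\begin{Thm}\label{thm:step}
$\vtc$ proves: if $f$ is monic of degree $n\ge2$ and $f'/n$ is almost split, then $f$ is almost split.
\end{Thm}
\begin{proof}
It suffices to approximate $f$ arbitrarily well by almost split polynomials. Integrating a split approximation of $f'/n$, we obtain a monic polynomial near~$f$ with derivative of the form $n\prod_{j=1}^{n-1}(x-c_j)$. Among any $n$ distinct small shifts of its constant coefficient, one makes it nonzero at all the~$c_j$. We may thus assume that $f$ satisfies the hypothesis of Lemma~\ref{lem:cover}.

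Put $B=\nm f+1$ and $R=4^n\cdot2B$, and let $D_l=D(z_l,r_l)$ be the discs given by that lemma, each labelled as flat or linear. Put $a_l=f(z_l)$ for flat discs and $a_l=f'(z_l)$ for linear ones. Choose $\mu>0$ with $\mu\le\abs{a_l}$ for all~$l$, and $R'\ge1$ with $D_l\subseteq D(0,R')$ for all~$l$. Let $\delta=\min_lr_l/4$, and let $C$ be given by Lemma~\ref{lem:defl} for $n,R',\delta$. Consider any $\ep>0$ so small that
\begin{equation}\label{eq:eps}
2\ep<\mu,\qquad8\ep\le\mu\delta,\qquad C\ep\le1,\qquad n(R')^nC\ep\le\eta\mu.
\end{equation}
We will show that $f$ is within $C\ep$ of a split polynomial. As $C$ does not depend on~$\ep$, this proves the theorem.

\emph{Collecting roots.} By Lemma~\ref{lem:refine}, we obtain for all linear $D_l$ in parallel points $w_l\in D(z_l,r_l/4)$ with $\abs{f(w_l)}\le\ep$. If $w_m$ lies in a linear disc~$D_l$, then \eqref{eq:linear} gives
\[2\ep\ge\abs{f(w_l)-f(w_m)}\ge\tfrac12\mu\abs{w_l-w_m},\]
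hence $\abs{w_l-w_m}\le\delta/2$. This applies in particular when $\abs{w_l-w_m}\le\delta$. Therefore $\abs{w_l-w_m}\le\delta$ is an equivalence relation on the indices of linear discs. Let $W$ list the points~$w_l$ whose index is the least in its class. Its members are more than $\delta$ apart, and every linear disc contains exactly one of them. A flat disc contains none, since on it $\abs{f(y)}\ge\mu/2>\ep$ by~\eqref{eq:flat}.

If $W$ has at least $n$ members, we apply Lemma~\ref{lem:defl} to $n$ of them and are done. Assume for contradiction that it has $k<n$ members. Lemma~\ref{lem:defl} then gives a monic $g$ of degree $n-k\ge1$ such that
\[h=g\prod_{w\in W}(x-w)\]
satisfies $\nm{f-h}\le C\ep$. By \eqref{eq:lip} and~\eqref{eq:eps}, the values of $f$ and~$h$ on $D(0,R')$ differ by at most $\eta\mu$, and so do their divided differences.

\emph{The factor $g$ on a small disc.} Fix $l$, and put $h_l=g\prod_{w\in W\smallsetminus D_l}(x-w)$. If $D_l$ is flat, then $h_l=h$. If it is linear, then $h_l(y)=h[y,w]$, where $w$ is the member of $W$ in~$D_l$. In either case, \eqref{eq:flat} or~\eqref{eq:linear} shows that every $y\in D(z_l,\eta r_l)$ satisfies
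\[\abs{h_l(y)-a_l}\le2\eta\abs{a_l}.\]
In particular, $g(z_l)\ne0$. For such~$y$, and $w\notin D_l$, we also have $\abs{y-w}\le(1+\eta)\abs{z_l-w}$. Thus
\[\frac{\abs{g(y)}}{\abs{g(z_l)}}\ge\frac{1-2\eta}{(1+2\eta)(1+\eta)^n}\ge1-(n+4)\eta=1-\frac1{1024n^2}.\]
Let $z$ be one of the centres $z_l$ at which $\abs{g(z_l)}$ is least. By the covering property,
\begin{equation}\label{eq:min}
\abs{g(y)}\ge\Bigl(1-\frac1{1024n^2}\Bigr)\abs{g(z)}>0
\end{equation}
for all $y\in D(0,R)$.

\emph{The factor $g$ far from the origin.} Since $\nm h\le B$, all $w\in W$ lie in $D(0,B)$. For $\abs y\ge2B$ we thus have $\abs y/2\le\abs{y-w}\le2\abs y$. Applying \eqref{eq:cauchy} to~$h$, and using $k+1\le n$, we get
\[2^{-n}\abs y^{n-k}\le\abs{g(y)}\le2^n\abs y^{n-k}.\]
So $\abs y\ge R$ implies $\abs{g(y)}\ge2^n(2B)^{n-k}\ge\abs{g(2B)}$. As $2B\in D(0,R)$, it follows that \eqref{eq:min} holds for all $y\in\G$. This contradicts Lemma~\ref{lem:descent}.
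\end{proof}

\section{Factorization and open induction}\label{sec:main}

Theorems \ref{thm:cert} and~\ref{thm:step} allow induction along the derivatives of~$f$ as long as none of their discriminants vanishes. We arrange this by a perturbation.

\begin{Thm}\label{thm:fta}
$\vtc$ proves: for every monic $f\in\G[x]$ of degree $n\ge1$ and every $\ep>0$, there are $z_1,\dots,z_n\in\G$ such that
\[\Bigl\|f-\prod_{j=1}^n(x-z_j)\Bigr\|\le\ep.\]
Moreover, such a sequence is provably computed by a $\tc$ function of $f$ and~$\ep$.
\end{Thm}
\begin{proof}
For $1\le d\le n$, let $f^{[d]}=(d!/n!)f^{(n-d)}$. This is a monic polynomial of degree~$d$, with $f^{[n]}=f$, and $(f^{[d]})'=d\,f^{[d-1]}$ for $d\ge2$. The polynomial $f^{[1]}$ is split. For $d\ge2$, Theorems \ref{thm:cert}(i) and~\ref{thm:step} show that
\begin{equation}\label{eq:step}
\Cert(f^{[d-1]})\quad\text{implies that}\quad f^{[d]}\text{ is almost split}.
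\end{equation}
Call $f$ \emph{generic} if $\Delta(f^{[d]})\ne0$ for all~$d$. For generic~$f$, we obtain $\Cert(f^{[d]})$ by induction on~$d$, using \eqref{eq:step} and Theorem~\ref{thm:cert}(ii). This is an induction for a $\tc$ formula. Hence generic polynomials are almost split.

Next we show that $E=n!\sum_{k\le n}x^k/k!$ is generic. We have $E^{[d]}=d!\sum_{k\le d}x^k/k!$, so $(E^{[d]})'=E^{[d]}-x^d$. Every split $h=\prod_{j=1}^d(y-z_j)$ satisfies
\[\Res(h,h-y^d)=\prod_{j=1}^d(-z_j^d)=h(0)^d.\]
By continuity, $\Res(h,h-y^d)=h(0)^d$ for every almost split $h$ of degree~$d$. Thus, if $E^{[d]}$ is almost split, then $\Delta(E^{[d]})=(d!)^d\ne0$, and consequently $\Cert(E^{[d]})$. Together with~\eqref{eq:step}, this proves $\Cert(E^{[d]})$ by induction on~$d$. So all $E^{[d]}$ are almost split, and $E$ is generic.

For arbitrary~$f$, consider $f_t=(1-t)f+tE$ as a monic polynomial over $\G[t]$. The polynomial $J(t)=\prod_{d=1}^n\Delta(f_t^{[d]})$ is nonzero, because $J(1)\ne0$. It cannot vanish at $\deg J+1$ distinct points, so there are arbitrarily small rationals $t>0$ for which $f_t$ is generic, and therefore almost split. As $\nm{f-f_t}=t\nm{f-E}$, the polynomial $f$ is almost split as well.

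The last assertion follows from Theorem~\ref{thm:cn}(ii).
\end{proof}

\begin{Cor}
Given a nonconstant polynomial over $\mathbb Q(i)$ by its list of coefficients, and $m$ in unary, one can compute in uniform $\tc$ all its complex roots, with multiplicities, to within~$2^{-m}$.
\end{Cor}
\begin{proof}
By Ostrowski's theorem \cite[App.~A]{ost}, if $f,h$ are monic of degree~$n$ and have norm at most~$B$, their roots can be matched to within $4nB\nm{f-h}^{1/n}$. Normalize the input $f$ to be monic, put $B=\nm f+1$, and apply Theorem~\ref{thm:fta} in the standard model with $\ep=(2^{m+2}nB)^{-n}$.
\end{proof}

We return to integers. A \emph{partition} of $[0,a]$ is a sequence of integers $0=s_0<s_1<\dots<s_k=a+1$. Its \emph{pieces} are the integer intervals $[s_l,s_{l+1})$. Here $a$ and the $s_l$ are binary, while $k$ is unary. By sorting, we can compute a common refinement of any sequence of partitions of $[0,a]$.

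\begin{Thm}\label{thm:signs}
There is a $\tc$ function for which $\vtc$ proves: given an integer $a\ge0$ and a sequence $\p{p_u:u<m}$ of integer polynomials of arbitrary degrees, it outputs a partition of $[0,a]$ such that every $\sgn p_u(x)\in\{-1,0,1\}$ is constant on every piece.
\end{Thm}
\begin{proof}
The sign of $p_u$ at an integer is determined by the signs of $2p_u+1$ and $2p_u-1$. Since we can take common refinements, it suffices to treat one nonconstant polynomial~$q$ such that $\abs{q(x)}\ge1$ for all integers~$x$. Let $n$ be its degree and $c$ its leading coefficient. By Theorem~\ref{thm:fta} and~\eqref{eq:lip}, we can compute $z_1,\dots,z_n$ such that $h=c\prod_j(x-z_j)$ satisfies $\abs{q(x)-h(x)}\le1/4$ on $[0,a]$.

Put $K=16n$ and $x_j=\fl{\re z_j}$, and take a unary $b$ such that $a+\abs{x_j}\le2^b$ for all~$j$. Let $S$ consist of~$0$ and of those numbers
\[x_j+l2^e\qquad(1\le j\le n,\ \abs l\le K,\ 0\le e\le b)\]
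that belong to $[0,a]$. The partition is $S\cup\{a+1\}$ in increasing order. Let $x\in[0,a]\smallsetminus S$ be an integer, and let $s$ be the largest element of~$S$ below~$x$. We must show that $q(s)$ and $q(x)$ have the same sign.

Fix $j$, and put $d=x-x_j$. As $x\notin S$, we have $\abs d>K$, so there is $1\le e\le b$ with $K2^{e-1}<\abs d\le K2^e$. The number $s'=x_j+\fl{d/2^e}2^e$ satisfies $0\le x-s'<2^e$, and it is either negative or in~$S$. In both cases $s'\le s$. Since $\abs{x-z_j}\ge\abs d-1\ge\abs d/2$, we obtain
\[x-s<2^e<\frac{2\abs d}K\le\frac{\abs{x-z_j}}{4n}.\]
Now $h(s)/h(x)=\prod_j\bigl(1+(s-x)/(x-z_j)\bigr)$, so \eqref{eq:bern} and~\eqref{eq:near1} give $\abs{h(s)-h(x)}\le\abs{h(x)}/3$. Therefore
\[\abs{q(s)-q(x)}\le\frac12+\frac13\Bigl(\abs{q(x)}+\frac14\Bigr)<\abs{q(x)}.\qedhere\]
\end{proof}

Our main result follows. In its statement, sequences of signs are coded canonically, so that equal sequences have equal codes.

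\begin{Thm}\label{thm:main}
Let $\psi(Z)$ be a $\tc$ formula, possibly with parameters other than~$x$. Then $\vtc$ proves that for every sequence $\p{p_u:u<m}$ of integer polynomials of arbitrary degrees, the formula
\[\varphi(x)\iff\psi\bigl(\p{\sgn p_u(x):u<m}\bigr)\]
satisfies minimization and induction over nonnegative binary integers:
\begin{gather*}
\varphi(a)\to\exists x\le a\,\bigl(\varphi(x)\land\forall y<x\,\neg\varphi(y)\bigr),\\
\varphi(0)\land\forall x<a\,\bigl(\varphi(x)\to\varphi(x+1)\bigr)\to\varphi(a).
\end{gather*}
\end{Thm}
\begin{proof}
The truth value of $\varphi$ is constant on each piece of the partition $s_0<\dots<s_k$ from Theorem~\ref{thm:signs}. If $\varphi(a)$ holds, Theorem~\ref{thm:cn}(i) gives a least $l<k$ such that $\varphi(s_l)$, and $s_l$ is the least number satisfying~$\varphi$. Induction follows from minimization for~$\neg\varphi$.
\end{proof}

Notice that we have not used the provability of $\io$. The case of standard $m$ and standard degrees thus reproves it from Theorem~\ref{thm:imul}, without valued fields.

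\section{Application to Buss's language}\label{sec:buss}

In this section, variables range over nonnegative binary integers, and $\abs x$ denotes the length of~$x$. Buss's language~\cite{buss} has the symbols $0,1,+,\cdot,\le$, $\fl{x/2}$, $\abs x$, and $x\#y=2^{\abs x\abs y}$. A formula is \emph{sharply bounded} if its quantifiers have the form $\exists u\le\abs s$ or $\forall u\le\abs s$. By \cite{j15,j22}, $\vtc$ proves minimization for sharply bounded formulas, even with the additional symbols $x\monus y=\max\{x-y,0\}$ and $2^{\min\{y,\abs x\}}$. The proof formalizes a description of definable sets due to Mantzivis~\cite{mantz}, and it depends on the terms being locally polynomials of standard degree. With Theorem~\ref{thm:signs}, we can follow the same plan for a richer class of terms.

\begin{Def}
Fix a variable~$x$. The \emph{$\Sigma\Pi$-terms} are generated by the following rules.
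\begin{enumerate}
\item The variable $x$ is a $\Sigma\Pi$-term. So is $F(\vec y)$, for any $\tc$ function $F$ with nonnegative integer values and any variables $\vec y$ other than~$x$.
\item If $s,t$ are $\Sigma\Pi$-terms, then so are $s+t$, $s\cdot t$, $s\monus t$, and $\fl{t/2}$.
\item If $s,t$ are $\Sigma\Pi$-terms, and $u$ is a variable other than~$x$ that is not free in~$s$, then $\sum_{u<\abs s}t$ and $\prod_{u<\abs s}t$ are $\Sigma\Pi$-terms.
\end{enumerate}
\end{Def}

Every $\Sigma\Pi$-term denotes a $\tc$ function. The characteristic function of $s\le t$ is $[s\le t]=1\monus(s\monus t)$, and the remaining symbols above are expressible as
\[\abs s=\sum_{u<\abs s}1,\qquad s\#t=\prod_{u<\abs s}\prod_{v<\abs t}2,\qquad2^{\min\{t,\abs s\}}=\prod_{u<\abs s}\bigl(1+[u+1\le t]\bigr).\]
Among the new terms are $x^{\abs y}$, $\prod_{u<\abs x}(x+u)$, and $\sum_{u<\abs y}F(y,u)x^u$.

Call a $\tc$ function $T(x,\vec y)$ \emph{piecewise polynomial} if some $\tc$ function, provably in $\vtc$, maps $a,\vec y$ to a partition $s_0<\dots<s_k$ of $[0,a]$ and integer polynomials $\p{p_l:l<k}$ such that $T(x,\vec y)=p_l(x)$ whenever $s_l\le x<s_{l+1}$.

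\begin{Lem}\label{lem:pp}
For every $\Sigma\Pi$-term $t(x,\vec y)$ there is a standard $c$ such that $t(2^cx+\sigma,\vec y)$ is piecewise polynomial for each $\sigma<2^c$.
\end{Lem}
\begin{proof}
We first check closure properties of piecewise polynomial functions, omitting~$\vec y$ from the notation.

Let $T$ be represented on $[0,2a+1]$ by $s_l$ and~$p_l$, and let $\tau\in\{0,1\}$. Then $T(2x+\tau)$ is represented on $[0,a]$ by the points $\lceil(s_l-\tau)/2\rceil$ and the polynomials $p_l(2x+\tau)$, after discarding empty pieces. All nonconstant coefficients of $p_l(2x+\tau)$ are even. Hence $\fl{T(2x+\tau)/2}$ is represented by the integer polynomials $\frac12\bigl(p_l(2x+\tau)-(p_l(\tau)\bmod2)\bigr)$.

If $S$ and $T$ are piecewise polynomial, a common refinement of their partitions works for $S+T$ and $S\cdot T$. For $S\monus T$, we refine it further by applying Theorem~\ref{thm:signs} to the differences of the representing polynomials.

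Finally, let $S(x)$ and $T(x,u)$ be piecewise polynomial, with $u$ among the parameters. From the polynomials $p_l$ representing~$S$, we compute by~\eqref{eq:lip} a unary $m$ such that $S(x)<2^m$ on $[0,a]$. Since $u<\abs{S(x)}$ if and only if $S(x)\ge2^u$, an application of Theorem~\ref{thm:signs} to all $p_l-2^u$, $u<m$, refines the partition to one on whose pieces $\abs{S(x)}$ is constant. We compute representations of $T(x,u)$ for all $u<m$ in parallel, and take a common refinement of all these partitions. On each of its pieces, $\sum_{u<\abs{S(x)}}T(x,u)$ and $\prod_{u<\abs{S(x)}}T(x,u)$ are given by the sum and the product of a known sequence of integer polynomials. These are computable by Section~\ref{sec:poly}.

The lemma follows by induction on~$t$ in the metatheory. The terms in (i) have $c=0$. Closure under $T(x)\mapsto T(2x+\tau)$ lets us increase~$c$, so we may use the same $c$ for all immediate subterms. Halving increases $c$ by one, and the other operations preserve it.
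\end{proof}

\begin{Thm}\label{thm:buss}
$\vtc$ proves minimization and induction on the binary variable~$x$ for all sharply bounded formulas built from $\Sigma\Pi$-terms.
\end{Thm}
\begin{proof}
The characteristic function $[\varphi]$ of such a formula is a $\Sigma\Pi$-term. We have seen this for inequalities, and
\[[\neg\varphi]=1\monus[\varphi],\qquad[\varphi\land\psi]=[\varphi]\cdot[\psi],\qquad[\forall u\le\abs s\,\varphi]=\prod_{u<\abs{2s+1}}[\varphi].\]
Assume $\varphi(a)$, and let $c$ be given by Lemma~\ref{lem:pp} for $[\varphi]$. For each $\sigma<2^c$, the lemma and Theorem~\ref{thm:signs} give a partition of $[0,a]$ on whose pieces $\varphi(2^cx+\sigma)$ has a constant truth value. As in Theorem~\ref{thm:main}, we find the least $x\le a$ that satisfies this formula, if there is one. The smallest of the resulting numbers $2^cx+\sigma$ is the least solution of~$\varphi$. Induction follows from minimization for~$\neg\varphi$.
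\end{proof}

Sharply bounded counting quantifiers are covered too, being sums of characteristic functions. The restriction in (i) that $x$ is not an argument of~$F$ cannot be dropped unless $\tc=\mathrm P$, since sharply bounded induction with the function $\fl{x/2^y}$ already yields the theory $\mathit{PV}_1$~\cite{j06}.

\section{Application to real-closed fields}\label{sec:sat}

An \emph{integer part} of an ordered field $R$ is a discretely ordered subring that has an element within distance~$1$ of each element of~$R$. The field is \emph{recursively saturated} if it realizes every finitely satisfiable recursive set of formulas $\Gamma(x,\vec a)$ with finitely many parameters $\vec a\in R$. As in \cite{dks,jk}, we realize types by overspill. A type involves polynomials of all standard degrees, which is why we need a form of open induction that is uniform in the degree.

\begin{Thm}\label{thm:sat}
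Let $M$ be a nonstandard model of $\vtc$, and let $R$ be a real-closed field that has the ring of binary integers of~$M$ as an integer part. Then $R$ is recursively saturated.
\end{Thm}
\begin{proof}
Let $\Gamma(x,\vec a)$ be recursive and finitely satisfiable, and let $K\preceq R$ be the real closure of $\mathbb Q(\vec a)$. Every element of $K$ is definable from a transcendence basis, so we may assume that $\vec a$ is algebraically independent over~$\mathbb Q$. By quantifier elimination, we may replace $\Gamma$ with a computable sequence of open formulas $\varphi_k(x,\vec y)$, each of which implies the preceding ones. We write $\varphi_k$ as a list $P_k$ of nonzero polynomials from $\mathbb Z[x,\vec y]$, together with a list of allowed sign vectors.

If some $\varphi_k(x,\vec a)$ has only finitely many solutions, one of them realizes~$\Gamma$. Otherwise each has infinitely many solutions in~$K$, while the polynomials $p(x,\vec a)$, $p\in P_j$, are nonzero. So for every $k$ there are $\alpha<\beta$ and $\gamma>0$ in~$K$ such that, in $K$ and hence in~$R$,
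\begin{equation}\label{eq:margin}
\alpha\le x\le\beta\quad\text{implies}\quad\varphi_k(x,\vec a)\text{ and }\abs{p(x,\vec a)}\ge\gamma\text{ for all }p\in P_0\cup\dots\cup P_k.
\end{equation}

There is $b\in K$, $b\ge2$, whose standard powers are cofinal in~$K$. Otherwise $K$ would contain an infinite sequence of positive infinite elements, each exceeding all powers of the previous one, and such elements are algebraically independent. Fix a nonstandard unary $N\in M$, and put $H=\lceil b\rceil^N$. This integer of~$M$ exceeds all elements of~$K$. Using the integer part, choose rationals $a'_l$ of~$M$ with $\abs{a_l-a'_l}\le H^{-N}$. A standard polynomial $p$ is $H^c$-Lipschitz on arguments bounded by~$H$, for some standard~$c$. Thus
\begin{equation}\label{eq:perturb}
\abs{p(x,\vec a)-p(x,\vec a')}<1/H\qquad(\abs x\le H).
\end{equation}

The sequence of the $\varphi_j$ extends to a sequence $\p{\varphi_j:j\le N}$ coded in~$M$. Indeed, write ``$e$ is the code of $\varphi_j$'' as $\exists w\,\vartheta(j,e,w)$ with $\vartheta\in\Delta_0$. In the unary sort of~$M$, take for each $j$ the least pair $\p{e,w}\le N$ that satisfies~$\vartheta$, reading missing or malformed codes as a trivially true formula. For standard~$j$, this gives the correct code.

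For an integer $0\le X\le2H^2$ of~$M$, put $x_X=X/H-H$. For $k\le N$, let $\chi(k,X)$ say that for all $j\le k$, the formula $\varphi_j(x_X,\vec a')$ holds, and $\abs{p(x_X,\vec a')}>1/H$ for all $p\in P_j$. This is a $\tc$ property of~$k$ and of the signs at~$X$ of a coded sequence of integer polynomials. These polynomials are obtained by clearing denominators in $p(x_X,\vec a')$ and $p(x_X,\vec a')\pm1/H$, for $p\in P_j$ and $j\le N$. By Theorem~\ref{thm:signs}, the quantifier in
\begin{equation}\label{eq:over}
\exists X\le2H^2\,\chi(k,X)
\end{equation}
may be restricted to the left endpoints of the pieces of a fixed partition. So \eqref{eq:over} is equivalent in~$M$ to a $\tc$ formula in the variable~$k$.

For standard~$k$, the elements in~\eqref{eq:margin} satisfy $-H<\alpha<\beta<H$, $\beta-\alpha>1/H$, and $\gamma>2/H$. Hence some $x_X$ lies in $[\alpha,\beta]$, and $\chi(k,X)$ holds by~\eqref{eq:perturb}. By induction in~$M$, \eqref{eq:over} must also hold for some nonstandard $k\le N$. Let $X$ be a witness. For standard $j$ and $p\in P_j$, \eqref{eq:perturb} shows that $p(x_X,\vec a)$ and $p(x_X,\vec a')$ have the same sign. Thus $x_X$ realizes~$\Gamma$.
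\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that $\vtc$ can locate the complex roots and the sign changes of any polynomial given by a list of coefficients. Open induction in this theory therefore needs no standard bound on the degree or on the number of polynomials.

The factorizations in Theorem~\ref{thm:fta} are approximate, and our proof perturbs multiple roots away. By continuity, the theorem extends any identity between algebraic maps from split polynomials to all monic ones. Greatest common divisors are computable by constant-depth circuits \cite{aw,ags}, but they are not continuous in the coefficients, so this argument does not apply to them directly.

\begin{Que}
Does $\vtc$ prove that any two rational polynomials of arbitrary degree have a greatest common divisor that satisfies B\'ezout's identity?
\end{Que}

Theorem~\ref{thm:signs} is a cell decomposition in dimension one. In view of the algorithms in \cite{mei,oai}, one may hope to formalize more of real algebraic geometry.

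\begin{Que}
Can $\vtc$ formalize quantifier elimination over the reals for formulas with a fixed number of variables and polynomials of arbitrary degree?
\end{Que}

\begin{thebibliography}{99}\small

\bibitem{ags} R. Andrews, A. Garg, and \'E. Schost, \emph{Hilbert's Nullstellensatz is in the counting hierarchy}, arXiv:2602.17904, 2026.

\bibitem{aw} R. Andrews and A. Wigderson, \emph{Constant-depth arithmetic circuits for linear algebra problems}, in: Proc.\ 65th IEEE Symposium on Foundations of Computer Science, 2024.

\bibitem{brs} R. Beigel, N. Reingold, and D. Spielman, \emph{PP is closed under intersection}, J. Comput.\ System Sci.\ 50 (1995), 191--202.

\bibitem{buss} S. R. Buss, \emph{Bounded arithmetic}, Bibliopolis, Naples, 1986.

\bibitem{cn} S. Cook and P. Nguyen, \emph{Logical foundations of proof complexity}, Cambridge University Press, 2010.

\bibitem{dks} P. D'Aquino, J. F. Knight, and S. Starchenko, \emph{Real closed fields and models of Peano arithmetic}, J. Symb.\ Log.\ 75 (2010), 1--11.

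\bibitem{hab} W. Hesse, E. Allender, and D. A. Mix Barrington, \emph{Uniform constant-depth threshold circuits for division and iterated multiplication}, J. Comput.\ System Sci.\ 65 (2002), 695--716.

\bibitem{hous} A. S. Householder, \emph{The numerical treatment of a single nonlinear equation}, McGraw-Hill, 1970.

\bibitem{j06} E. Je\v r\'abek, \emph{The strength of sharply bounded induction}, Math.\ Log.\ Q. 52 (2006), 613--624.

\bibitem{j12} E. Je\v r\'abek, \emph{Root finding with threshold circuits}, Theoret.\ Comput.\ Sci.\ 462 (2012), 59--69; arXiv:1112.3925.

\bibitem{j15} E. Je\v r\'abek, \emph{Open induction in a bounded arithmetic for $\tc$}, Arch.\ Math.\ Logic 54 (2015), 359--394; arXiv:1404.7435.

\bibitem{j22} E. Je\v r\'abek, \emph{Iterated multiplication in $\vtc$}, Arch.\ Math.\ Logic 61 (2022), 705--767; arXiv:2011.03095.

\bibitem{j23a} E. Je\v r\'abek, \emph{Elementary analytic functions in $\vtc$}, Ann.\ Pure Appl.\ Logic 174 (2023), 103269.

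\bibitem{j23b} E. Je\v r\'abek, \emph{Models of $\vtc$ as exponential integer parts}, Math.\ Log.\ Q. 69 (2023), 244--260; arXiv:2209.01197.

\bibitem{jk} E. Je\v r\'abek and L. A. Ko\l odziejczyk, \emph{Real closures of models of weak arithmetic}, Arch.\ Math.\ Logic 52 (2013), 143--157.

\bibitem{kneser} M. Kneser, \emph{Erg\"anzung zu einer Arbeit von Hellmuth Kneser \"uber den Fundamentalsatz der Algebra}, Math.\ Z. 177 (1981), 285--287.

\bibitem{mantz} S.-G. Mantzivis, \emph{Circuits in bounded arithmetic, part I}, Ann.\ Math.\ Artif.\ Intell.\ 6 (1992), 127--156.

\bibitem{mei} A. Meiburg, \emph{$\exists\mathbb R\subseteq\mathsf{CH}$}, arXiv:2610.10514, 2026.

\bibitem{neff} C. A. Neff, \emph{Specified precision polynomial root isolation is in NC}, J. Comput.\ System Sci.\ 48 (1994), 429--463.

\bibitem{newman} D. J. Newman, \emph{Rational approximation to $\abs x$}, Michigan Math.\ J. 11 (1964), 11--14.

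\bibitem{oai} OpenAI, \emph{Existential--universal real sentences in the counting hierarchy}, preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem{ost} A. M. Ostrowski, \emph{Solution of equations in Euclidean and Banach spaces}, Academic Press, 1973.

\bibitem{sheph} J. C. Shepherdson, \emph{A non-standard model for a free variable fragment of number theory}, Bull.\ Acad.\ Polon.\ Sci.\ 12 (1964), 79--86.

\bibitem{smale} S. Smale, \emph{Newton's method estimates from data at one point}, in: The merging of disciplines: new directions in pure, applied, and computational mathematics, Springer, 1986, 185--196.

\end{thebibliography}
\end{document}
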